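\documentclass[11pt]{article}

\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\tX}{\tilde{\mathbf{X}}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\tM}{\tilde{\mathbf{M}}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
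\newtheorem{definition}{Definition}

\begin{document}
\title{A Converse to the Equivalence of Bregman Distances\\ for Covariate Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balancing weights are found by minimizing a Bregman distance subject to moment constraints, and agreement between different distances is often read as evidence against bias. All distances have the same limit when the outcome regression is linear in the balance functions. We prove a converse. For almost every covariate imbalance, agreement among the distances near relative entropy forces the outcome regression to be linear, and hence forces the common limit to be correct. This holds for every positive continuous covariate density on a rectangle, for independent covariates of which at most one is Gaussian, and for generic distributions of arbitrary balance functions. For light-tailed continuous covariates, one geometric condition decides whether the misspecifications that escape every distance form a finite-dimensional or an infinite-dimensional space. We then find the sharp value of approximate agreement. For outcome regressions of smoothness $\alpha$, agreement to within $s$ leaves a worst-case bias of exact order $[\log(1/s)]^{-\alpha}$. In samples, a bias of order $(\log n)^{-\alpha}$ can be introduced while moving every balancing estimate by only $o_p(n^{-1/2})$.
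\end{abstract}

\section{Introduction}\label{intro}

An analyst who adjusts an observational study by weighting has many methods to choose from. Since the true effect is never observed, it is common to apply several of them and to trust the answer if they agree. Agreement can mislead. For example, \cite{josey} compare several methods in a simulation adapted from \cite{kang}, where the true effect is $20$. With heterogeneous effects and both working models misspecified, two exactly balancing methods give average estimates of $16.91$ and $16.77$. The bias is more than twenty times the disagreement. One may ask whether a wider search among methods would always expose such a bias.

The framework of \cite{josey} makes this question precise. They obtain balancing weights by minimizing a Bregman distance subject to linear constraints on a set of balance functions. Suitable choices recover entropy balancing \citep{hainmueller}, covariate balancing propensity scores \citep{imai}, and the calibration estimators of \cite{chan}. Each distance corresponds to a link function for the propensity score, with relative entropy corresponding to the logit link. Changing the method while keeping the constraints thus amounts to changing the distance.

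Several results say that the distance does not matter. \cite{deville} show that calibration estimators are asymptotically equivalent when the initial weights are already correct, so that there is no imbalance in the population. \cite{chan} show that a large class of distances is efficient when the balance functions grow into a basis. With fixed balance functions, all distances are consistent if the outcome regression is linear in them. This is one half of the double robustness established by \cite{zhao} and \cite{josey}. Accordingly, the review of \cite{benmichael} regards the choice of distance as secondary for inference. All of these are sufficient conditions for agreement. To our knowledge, no converse has been proved.

A converse is far from automatic. The weights produced by any distance are a monotone function of one linear index, and the balance constraints determine the direction of that index. For Gaussian covariates every distance selects the same direction, so nonlinearity in the other directions is never seen.

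Our aim is to determine what agreement between distances proves, and the answer has two parts. First, the Gaussian case is exceptional. Under standard conditions on the covariates and for almost every imbalance, the distances agree only if the outcome regression is linear. We identify the property of the covariate distribution that separates the two behaviors. Second, this converse is severely unstable. Approximate agreement bounds the bias by a power of the logarithm of the disagreement, and we show that no better bound is possible even if every distance is tried.

Section \ref{notation} sets out the notation and assumptions. Section \ref{exact} contains the converse and its consequences. Section \ref{approx} gives the sharp bounds for approximate agreement. Section \ref{related} relates the results to earlier work, and Section \ref{examples} gives examples. Section \ref{discussion} discusses limitations. All proofs are in the Appendix.

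\section{Background and Preliminaries}\label{notation}

\subsection{Notation and Definitions}

Boldface letters denote vectors and matrices, and $|\cdot|$ is the Euclidean norm. We observe $n$ independent copies of $(\X, Z, Y)$, where $Z \in \{0,1\}$ is the treatment and $Y$ is the outcome. The vector $\X \in \R^m$, $m \ge 2$, holds the balance functions other than the intercept. It may include transformations and interactions of the measured covariates. A function is called \textit{linear} if it equals $a_0 + \ba^T\X$ almost surely. A \textit{form} is a homogeneous polynomial.

Let $P_z$ be the distribution of $\X$ given $Z = z$, and let $\E_z$ denote expectation given $Z = z$. We center the balance functions so that $\E_0\X = \mathbf{0}$ and call $\bb \equiv \E_1\X$ the \textit{imbalance}. The letters $c$ and $C$ denote positive constants that may change between occurrences. They may depend on $P_0$, $\bb$, and the parameters $\delta$ and $\alpha$ below, but not on the outcome regression, the sample size, or a polynomial degree $k$.

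\subsection{Potential Outcomes Model}

Let $Y(0)$ and $Y(1)$ be the potential outcomes, with $Y = Y(Z)$. Write $\mu(\X) \equiv \E[Y(0)|\X]$.

\begin{assumption}[Ignorability and Positivity]\label{sita}
$Y(0)$ is independent of $Z$ given $\X$, and $0 < \Pr\{Z = 1|\X\} < 1$.
\end{assumption}

\begin{assumption}[Moments]\label{moments}
$\E_0\exp(\bu^T\X) < \infty$ for all $\bu \in \R^m$, the matrix $\E_0\X\X^T$ is nonsingular, and $\E_0Y^4$, $\E_1|\X|^2$, and $\E_1|Y(0)|$ are finite.
\end{assumption}

Both assumptions are maintained throughout. They place $\bb$ in $\mathcal{C}$, the interior of the convex hull of the support of $P_0$. We regard $P_0$ as fixed and let $\bb$ range over $\mathcal{C}$. The target is the counterfactual mean
\[ \theta \equiv \E_1Y(0) = \E_0[r(\X)\mu(\X)], \qquad r \equiv dP_1/dP_0, \]
where $r$ is proportional to the odds of treatment. The average treatment effect of the treated is $\E_1Y - \theta$. Exchanging the groups gives the other counterfactual mean needed for the average treatment effect.

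\subsection{Balancing Weights}

Let $n_0$ be the number of controls and $\hat{\bb}$ the sample mean of $\X$ among the treated. For a strictly convex function $f$, let $D_f(p\,\|\,1) \equiv f(p) - f(1) - f'(1)(p-1)$. The balancing weights solve the primal problem to
\begin{equation}\label{primal}
\begin{split}
\text{minimize} &\quad \sum_{\{i: Z_i = 0\}} D_f(p_i\,\|\,1) \\
\text{subject to} &\quad \frac{1}{n_0}\sum_{\{i: Z_i = 0\}} p_i = 1 \enskip \text{and} \enskip \frac{1}{n_0}\sum_{\{i: Z_i = 0\}} p_i\X_i = \hat{\bb}.
\end{split}
\end{equation}
An interior solution has the form $p_i = \rho(\lambda_0 + \bu^T\X_i)$, where the increasing function $\rho \equiv (f')^{-1}$ is the \textit{link} \citep[Proposition 1]{josey}. The resulting estimator is $\hat{\theta}_\rho \equiv n_0^{-1}\sum_{\{i: Z_i = 0\}} p_iY_i$. Relative entropy has $\rho = \exp$.

We use two classes of population weights. The large class $\W(\bb)$ consists of all $w \in L^2(P_0)$ such that
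\begin{equation}\label{popbal}
w(\x) = g(\bu^T\x), \qquad \E_0w = 1, \qquad \E_0[w\X] = \bb
\end{equation}
for some $\bu$ and some nondecreasing $g: \R \to [0,\infty]$. It allows every nonnegative link, including the truncated linear link of \cite{zubizarreta}. The small class uses only links near the exponential. For $0 < \delta < 1$, let
\[ \mathcal{R}_\delta \equiv \left\{\rho \in C^1(\R) : \rho > 0, \ \rho(0) = 1, \ |\rho'/\rho - 1| \le \delta \right\}. \]
Each such $\rho$ is the link of a Bregman distance on $(0,\infty)$. Let $\W_\delta(\bb)$ consist of the members of $\W(\bb)$ of the form $\rho(\lambda_0 + \bu^T\x)$ with $\rho \in \mathcal{R}_\delta$. The normalization $\rho(0) = 1$ loses nothing, because a translation of the link is absorbed by $\lambda_0$.

\begin{lemma}\label{limit}
Each $\rho \in \mathcal{R}_\delta$ gives exactly one weight function $w_\rho \in \W_\delta(\bb)$. With probability tending to one, $\hat{\theta}_\rho$ exists for all $\rho \in \mathcal{R}_\delta$, and
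\[ \sup_{\rho \in \mathcal{R}_\delta}\left|\hat{\theta}_\rho - \E_0[w_\rho\mu]\right| = O_p\left(n^{-1/2}\right). \]
\end{lemma}

Write $w_*$ for the entropy balancing weight function. For $\mu \in L^2(P_0)$, we measure disagreement by the \textit{spreads}
\[ S(\mu) \equiv \sup_{w \in \W(\bb)}\left|\E_0[(w - w_*)\mu]\right| \quad \text{and} \quad S_\delta(\mu) \equiv \sup_{w \in \W_\delta(\bb)}\left|\E_0[(w - w_*)\mu]\right|. \]
The \textit{agreement spaces} are $\A(\bb) \equiv \{\mu : S(\mu) = 0\}$ and $\A_\delta(\bb) \equiv \{\mu : S_\delta(\mu) = 0\}$. Both contain the linear functions, and $\A(\bb) \subseteq \A_\delta(\bb)$. Our positive results need only the small class of weights, while our negative results hold for the large class.

\section{Exact Agreement Between Distances}\label{exact}

\subsection{Definition}

For $\bxi \in \C^m$, define
\[ \M_k(\bxi) \equiv \E_0\left[(\bxi^T\X)^k\X\right] \quad \text{and} \quad V(\bxi) \equiv \operatorname{span}_{\C}\{\M_k(\bxi) : k \ge 1\}. \]

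\begin{definition}
$P_0$ is \emph{twisted} if $V(\bxi) = \C^m$ for some $\bxi$. It is \emph{strongly twisted} if, in addition, the complex zero set of every nonconstant form contains a point $\bxi$ with $\dim V(\bxi) \ge m - 1$.
\end{definition}

The first condition has a simple meaning. The minors of the vectors $\M_k$ are real polynomials, so it suffices to consider real directions $\bu$. Moreover, polynomials are dense in $L^2$ for any distribution with exponential moments. Hence a real vector $\ba$ is orthogonal to $V(\bu)$ exactly when $\E_0[\ba^T\X|\bu^T\X] = 0$. It follows that $P_0$ is twisted if and only if, for some $\bu$, the regression curve $\E_0[\X|\bu^T\X]$ does not lie in a hyperplane. The second condition says that this curve loses two or more dimensions only on a very small set of complex directions. For $m = 2$ it follows from the first, since $\M_1(\bxi) \ne \mathbf{0}$ for $\bxi \ne \mathbf{0}$.

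\subsection{The Converse}

\begin{theorem}\label{converse}
There is a relatively closed set $\mathcal{E} \subset \mathcal{C}$ of Lebesgue measure zero, depending only on $P_0$, such that the following hold for all $\bb \in \mathcal{C} \setminus \mathcal{E}$ and all $0 < \delta < 1$:
\begin{enumerate}
\item If $P_0$ is strongly twisted, then $S_\delta(\mu) = 0$ if and only if $\mu$ is linear;
\item If $P_0$ is twisted, then $\A_\delta(\bb)$ is finite-dimensional;
\item If $P_0$ is not twisted and has a Lebesgue density bounded away from zero on some ball, then $\A(\bb)$ is infinite-dimensional.
\end{enumerate}
\end{theorem}

In part 1, agreement implies that the common limit is $\theta$, whatever the propensity score may be. No smoothness of $\mu$ is assumed, and the exceptional set does not depend on $\mu$. Parts 2 and 3 show that, for covariates with a continuous density, being twisted is necessary and sufficient for the agreement space to be finite-dimensional. The next theorem shows that part 1 is the usual case.

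\begin{theorem}\label{laws}
\leavevmode
\begin{enumerate}
\item Let each $\nu_j$ be Lebesgue measure on a compact interval or counting measure on a finite set. If $P_0$ has a density with respect to $\nu_1 \otimes \cdots \otimes \nu_m$ that is positive and continuous on the support of this product, then $P_0$ is strongly twisted;
\item Suppose the coordinates of $\X$ are independent under $P_0$. If at most one is Gaussian, then $P_0$ is strongly twisted. Otherwise $P_0$ is not twisted;
\item There is an algebraic set of central moment vectors of order at most $m+1$, outside of which every distribution is strongly twisted. For any $P_0$ there is a bounded probability density $h$ with respect to $P_0$ such that the moments of $(1 - t + th)\,dP_0$ lie outside this set for all but finitely many $t \in [0,1]$.
\end{enumerate}
\end{theorem}

Part 1 covers continuous densities on a rectangle, the support assumed by \cite{hirano} and \cite{chan}. It also allows binary and ordinal covariates. Part 3 places no restriction on the support, so it applies to nonlinear balance functions and to categorical covariates. Any distribution becomes strongly twisted after an arbitrarily small reweighting, and then remains so under small changes in its moments.

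\subsection{Consequences}

\begin{corollary}\label{cor}
Let $P_0$ be strongly twisted, $\bb \in \mathcal{C}\setminus\mathcal{E}$, and $0 < \delta < 1$. Then:
\begin{enumerate}
\item Every $w \in L^2(P_0)$ with $\E_0w = 1$ and $\E_0[w\X] = \bb$ is an $L^2(P_0)$ limit of affine combinations of members of $\W_\delta(\bb)$;
\item Suppose only $\bb$ and the distribution of $(\X,Y)$ among the controls are known, and the odds of treatment are proportional to $\rho(\lambda_0 + \bu^T\X)$ for an unknown $\rho \in \mathcal{R}_\delta$. Then $\theta$ is identified if and only if $\mu$ is linear;
\item The probability that $\sup_{\rho \in \mathcal{R}_\delta}|\hat{\theta}_\rho - \hat{\theta}_{\exp}| > n^{-1/4}$ tends to zero if $\mu$ is linear and to one otherwise.
\end{enumerate}
\end{corollary}

Part 1 says that the Bregman framework is complete. With the balance functions held fixed, varying the distance generates every balancing weight function. Part 2 says that double robustness cannot be stretched. For each nonlinear outcome regression, a method that uses the treated covariates only through their means must know the link exactly. Part 3 says that comparing distances is a consistent test of the outcome model.

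\section{Approximate Agreement Between Distances}\label{approx}

\subsection{A Sharp Bound on the Bias}

In practice the spread is only known to be small. To turn this into a bound on the bias, we suppose that $\mu$ is smooth. Fix $\alpha > 0$ and let $\|\mu\|_\alpha$ be the H\"older norm on $\R^m$. It bounds the derivatives of order at most $\lceil\alpha\rceil - 1$, along with the H\"older constants of exponent $\alpha + 1 - \lceil\alpha\rceil$ of the highest ones.

\begin{assumption}[Regular Density]\label{density}
$P_0$ has bounded support and a bounded Lebesgue density $\varphi$. On some ball, $\varphi$ is bounded away from zero and H\"older smooth of order $\alpha$.
\end{assumption}

Let $\mathcal{O}$ be the set of density ratios $r$ with $\E_0r = 1$, $\E_0[r\X] = \bb$, and $w_*/2 \le r \le 2w_*$. These describe treatment odds within a factor of two of a logit model. The largest bias of entropy balancing that is compatible with a spread of $s$ is
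\[ \omega(s) \equiv \sup\left\{\left|\E_0[(w_* - r)\mu]\right| : r \in \mathcal{O}, \ \|\mu\|_\alpha \le 1, \ S(\mu) \le s\right\}. \]
Define $\omega_\delta(s)$ in the same way with $S_\delta$ in place of $S$.

\begin{theorem}\label{modulus}
Let Assumption \ref{density} hold, let $P_0$ be strongly twisted, and let $\bb \in \mathcal{C}\setminus\mathcal{E}$. For each $0 < \delta < 1$ and all sufficiently small $s > 0$,
\[ \frac{c}{[\log(1/s)]^{\alpha}} \le \omega(s) \le \omega_\delta(s) \le \frac{C}{[\log(1/s)]^{\alpha}}. \]
The first inequality needs only Assumption \ref{density} and $\bb \in \mathcal{C}\setminus\{\mathbf{0}\}$.
\end{theorem}

By Theorem \ref{laws}, this applies to every positive H\"older density on a rectangle. Up to a constant, trying all distances is no more informative than trying those near relative entropy. To certify a bias of $\varepsilon$, the distances must agree to an accuracy that is exponentially small in $\varepsilon^{-1/\alpha}$.

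\subsection{Agreement in Samples}

The same obstruction affects the estimates themselves. Let $\hat{\W}$ be the set of all vectors $p_i = g(\bu^T\X_i)$, with $g \ge 0$ nondecreasing, that satisfy the constraints in (\ref{primal}). The link may be chosen after seeing the data.

\begin{theorem}\label{sample}
Let Assumption \ref{density} hold, let $\bb \in \mathcal{C}\setminus\{\mathbf{0}\}$, and fix $\Pr\{Z=1\}$. There are $r_n \in \mathcal{O}$ and $\mu_n$ with $\|\mu_n\|_\alpha \le 1$ such that, when $dP_1 = r_n\,dP_0$,
\[ \sup_{\mathbf{p} \in \hat{\W}}\Bigg|\frac{1}{n_0}\sum_{\{i : Z_i = 0\}} p_i\mu_n(\X_i)\Bigg| = o_p\left(n^{-1/2}\right), \]
while $\E_0[r_n\mu_n] \ge c(\log n)^{-\alpha}$ for all large $n$.
\end{theorem}

To interpret this, start from a study with a linear outcome regression and add $\mu_n(\X)$ to $Y(0)$. Every balancing estimate changes by a negligible fraction of $n^{-1/2}$. The true effect changes by at least $c(\log n)^{-\alpha}$.

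\subsection{Many Balance Functions}

The regressions constructed for Theorems \ref{modulus} and \ref{sample} oscillate. When $m$ is large, typical low-degree misspecifications are also hard to see.

\begin{prop}\label{dimension}
Let $\mu$ be drawn uniformly from the unit sphere of a $d$-dimensional subspace of $L^2(P_0)$. For every $P_0$, $\bb$, and $B > 0$,
\[ \E_\mu \sup_{w \in \W(\bb),\ w \le B}\left|\E_0[w\mu]\right| \le C_0B\sqrt{m/d}, \]
where $C_0$ is a universal constant.
\end{prop}

Suppose $P_0$ has a density, and take the quadratic polynomials that are orthogonal to the linear functions, so that $d = m(m+1)/2$. Then $\mu$ is at distance one from the outcome model. Nevertheless, all weights bounded by $B$ typically agree to within $O(Bm^{-1/2})$.

\section{Relationship with other Methods}\label{related}

\subsection{Specification Tests}

Testing a model by comparing estimators goes back to \cite{hausman}. \cite{white} compares weighted and unweighted regressions, and \cite{buja} characterize correct specification by invariance under all reweightings of the covariates. \cite{bierens} obtains a consistent test from exponential functions of a freely chosen index. In these results the analyst controls the weights or the index directly. In Theorem \ref{converse} the analyst controls only the link, and the set of indices that can be reached depends on $P_0$.

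It is also known that estimators based on different divergences can have different limits under misspecification \citep{schennach}. For the generalized method of moments under local misspecification, \cite{andrews} show that the $J$-statistic measures the range of estimates obtained by varying the weighting matrix. That range concerns finitely many overidentifying restrictions. Here the range detects every nonlinear regression, at the price of the instability in Theorem \ref{modulus}.

\subsection{Populations Known Through Their Means}

Matching-adjusted indirect comparison \citep{signorovitch} applies entropy balancing when only the means of the target population are published. If the target distribution is unrestricted, its means always determine the average of $\mu$ only when $\mu$ is linear \citep{reconstruction}. \cite{luo} derive sharp bounds under convex restrictions on the density ratio. Part 2 of Corollary \ref{cor} shows that identification is already lost under a correct single-index model whose link is known to any nonzero tolerance.

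\subsection{Ridge Functions and Inverse Regression}

When the curve $\E_0[\X|\bu^T\X]$ is a straight line, as assumed in sliced inverse regression \citep{li}, the estimated index does not depend on the link \citep{duan}. The same phenomenon appears in portfolio theory as mutual fund separation \citep{ross}. A twisted distribution is at the opposite extreme.

Part 3 of Theorem \ref{converse} uses the classical fact that ridge functions are not dense when their directions lie in the zero set of a form \citep{lin}. Theorem \ref{modulus} is analogous to the severe ill-posedness of limited angle tomography \citep{davison, natterer}, and its proof borrows the use of polynomial moments and of waves in unobserved directions. The new difficulty is that balancing removes an unknown linear function in each direction, and this function could change with the direction. Lemma \ref{rigid} in the Appendix shows that it cannot. The role of Gaussian coordinates in Theorem \ref{laws} parallels their role in independent component analysis \citep{comon}.

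\section{Illustrative Examples}\label{examples}

First let $P_0$ be uniform on $[-1,1]^2$ and $\mu(\x) = x_1x_2$. Entropy balancing preserves independence, so its limit is $b_1b_2$. If $|b_1| + |b_2| \le 1/3$, the Euclidean distance gives the weights $1 + 3\bb^T\x$ and the limit $0$. These two distances expose the interaction whenever $b_1b_2 \ne 0$. Theorems \ref{converse} and \ref{laws} show that, for almost every $\bb$, every nonlinear $\mu$ is exposed by some pair of distances.

Some imbalances must be excluded. If $b_1 = b_2$ in this example, uniqueness in Lemma \ref{limit} makes every $w_\rho$ symmetric in $(x_1,x_2)$. Every antisymmetric function then belongs to $\A_\delta(\bb)$.

Next let $P_0$ be standard Gaussian and $\mu(\x) = x_2^2$. Suppose the treated covariates are Gaussian with mean $\bb = (1,0,\ldots,0)^T$ and $\E_1X_2^2 = \sigma^2$. Since $\E_0[\X|\bu^T\X]$ is parallel to $\bu$, equation (\ref{popbal}) forces $\bu$ to be parallel to $\bb$. Every distance therefore has the limit $1$, whereas $\theta = \sigma^2$.

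\section{Discussion}\label{discussion}

For strongly twisted covariates and almost every imbalance, linearity of the outcome regression is the only reason why all Bregman distances can agree. Outside the linear model, the choice of distance always changes what is estimated. Yet it may change it by an amount that is exponentially smaller than the bias. Disagreement beyond sampling error is therefore evidence against the outcome model, while agreement is weak evidence in its favor. For example, the regression $\mu_n$ in Theorem \ref{sample} is essentially invisible to every change of distance, but adding it to the balance functions removes its contribution to the bias.

The results have several limitations. They assume ignorability and say nothing about unmeasured confounding. We do not claim that being strongly twisted is necessary for part 1 of Theorem \ref{converse}. The constants in Theorem \ref{modulus} are not explicit, and the upper bound may deteriorate as $\bb$ approaches $\mathcal{E}$. We treat one counterfactual mean at a time, so we do not rule out cancellation when the same distance is used in both groups and only the contrast is reported. Extensions to inequality constraints and to covariates without exponential moments remain open.

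\appendix

\section{Technical Proofs}

Let $\hat{\E}_0$ denote the sample mean among the controls. We use the following standard facts.
\begin{enumerate}
\item[(F1)] Half-spaces in $\R^m$ have VC dimension $m+1$. Their $L^2$ covering numbers at radius $\varepsilon$ are at most $(C_0/\varepsilon)^{C_0m}$ under every probability measure, where $C_0$ is universal. Consequently, for square integrable $F$ and conditionally on $n_0$,
\[ \E\sup_H\left|(\hat{\E}_0 - \E_0)[F\,1_H]\right| \le C(\E_0F^2/n_0)^{1/2}, \]
where $H$ ranges over half-spaces \citep[Theorems 2.6.4 and 2.14.1]{vdv}.
\item[(F2)] The gradient of $K(\bu) \equiv \log\E_0\exp(\bu^T\X)$ is a diffeomorphism from $\R^m$ onto $\mathcal{C}$ \citep[Theorem 9.2]{barndorff}.
\item[(F3)] If a polynomial of degree at most $k$ is bounded by one on a fixed ball, then the absolute values of its coefficients about any fixed point sum to at most $C^{k+1}$. This follows by expanding in products of Chebyshev polynomials on an inscribed cube.
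\item[(F4)] If $\|\mu\|_\alpha \le 1$ and $k \ge 1$, then on a fixed cube $\mu$ is uniformly within $Ck^{-\alpha}$ of a polynomial of degree at most $k$. This is Jackson's theorem \citep[Chapter 5]{timan}.
\end{enumerate}

\subsection{Proof of Lemma 1}

\begin{proof}
Let $\bc = (1,\X^T)^T$, $\blam = (\lambda_0,\bu^T)^T$, and $R(t) = \int_{-\infty}^t\rho$. Define
\[ \Phi(\blam) = \E_0R(\blam^T\bc) - \lambda_0 - \bu^T\bb, \]
and define $\hat{\Phi}$ in the same way from $\hat{\E}_0$ and $\hat{\bb}$. Both functions are convex, and their first order conditions are the balance constraints. A minimizer of $\hat{\Phi}$ gives the solution of (\ref{primal}). Note that $\rho(t)$ lies between $e^{(1-\delta)t}$ and $e^{(1+\delta)t}$, and that $(1-\delta)\rho \le \rho' \le 2\rho$.

Since $\bb \in \mathcal{C}$, compactness of the sphere gives $\varepsilon > 0$ with $P_0\{\bv^T(\X - \bb) > 2\varepsilon\} \ge 2\varepsilon$ for all unit vectors $\bv$. With $z = \lambda_0 + \bu^T\bb + \varepsilon|\bu|$,
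\[ \Phi(\blam) \ge \varepsilon R(z) - z + \varepsilon|\bu| \ge |z| + \varepsilon|\bu| - C \]
uniformly in $\rho$, while $\Phi(\mathbf{0}) \le 1/(1-\delta)$. By (F1), the same argument applies to $\hat{\Phi}$ with probability tending to one. Thus minimizers $\blam_\rho$ and $\hat{\blam}_\rho$ exist and lie in a ball $|\blam| \le L$ that does not depend on $\rho$. On this ball the Hessian of $\Phi$ is at least the positive definite matrix $(1-\delta)\E_0[e^{-2L|\bc|}\bc\bc^T]$. Hence $\blam_\rho$ is unique and
\[ |\hat{\blam}_\rho - \blam_\rho| \le C\sup_{|\blam| \le L}|\nabla\hat{\Phi}(\blam) - \nabla\Phi(\blam)|. \]

Let $F$ be $Y$ or a coordinate of $\bc$. Write $\rho(\blam^T\bc) = \int\rho'(t)1\{\blam^T\bc > t\}\,dt$ and apply (F1) to $F\,1\{L|\bc| > t\}$ for each $t$. This gives
\[ \E\sup_{\rho,\,|\blam| \le L}\left|(\hat{\E}_0 - \E_0)[F\rho(\blam^T\bc)]\right| \le \frac{C(\E_0F^4)^{1/4}}{\sqrt{n_0}}\int\max\left\{e^{(1-\delta)t}, e^{2t}\right\}P_0\{L|\bc| > t\}^{1/4}dt. \]
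The integral is finite by Assumption \ref{moments}. Since $\hat{\bb} - \bb = O_p(n^{-1/2})$, we get $\sup_\rho|\hat{\blam}_\rho - \blam_\rho| = O_p(n^{-1/2})$. Finally, $\blam \mapsto \E_0[Y\rho(\blam^T\bc)]$ is Lipschitz on the ball uniformly in $\rho$, and it equals $\E_0[w_\rho\mu]$ at $\blam_\rho$.
\end{proof}

\subsection{Proof of Theorem 1}

Let $\tX = \X - \bb$, and for $k \ge 0$ define
\[ \tM_k(\bxi) = \E_0\left[(\bxi^T\tX)^k\tX\right] \quad \text{and} \quad N_k(\bxi) = \E_0\left[(\bxi^T\tX)^k\mu\right]. \]
Because $\bxi^T\tX$ and $\bxi^T\X$ differ by a constant, and $\tM_0 = -\bb$,
\begin{equation}\label{span}
\operatorname{span}_{\C}\{\tM_k(\bxi) : k \ge 0\} = V(\bxi) + \C\bb.
\end{equation}
Let $\bu_* = (\nabla K)^{-1}(\bb)$, so that $w_*$ is proportional to $\exp(\bu_*^T\x)$. If $P_0$ is twisted, then $\{\bu \in \R^m : V(\bu) \ne \C^m\}$ is a proper algebraic set. By (F2), its image $\mathcal{E}_1$ under $\nabla K$ is null and relatively closed. Note that $\mathbf{0} \in \mathcal{E}_1$.

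The first lemma shows that, along each direction near $\bu_*$, the regression $\mu$ is nearly indistinguishable from some linear function.

\begin{lemma}\label{perturb}
Let $P_0$ be twisted and $\bb \notin \mathcal{E}_1$. There is a ball $U$ about $\bu_*$ with the following property. Suppose $\E_0[w_*\mu] = 0$, and that either $S_\delta(\mu) = 0$ or $\X$ is bounded. Then for each $\bu \in U$ there is a vector $\bbeta(\bu)$ such that
\begin{equation}\label{ridge}
\left|N_k(\bu) - \bbeta(\bu)^T\tM_k(\bu)\right| \le C^{k+1}S_\delta(\mu) \enskip \text{for all} \enskip k \ge 0.
\end{equation}
\end{lemma}

\begin{proof}
The vectors $\E_0[h(\bu_*^T\tX)\tX]$, for $h \in C^1_c(\R)$, span $\R^m$. Indeed, a vector $\ba$ orthogonal to all of them has $\E_0[\ba^T\tX|\bu_*^T\tX] = 0$. It is then orthogonal to every $\tM_k(\bu_*)$, so it vanishes by (\ref{span}). Choose $h_1,\ldots,h_m \in C^1_c(\R)$ so that the matrix $\mathbf{H}(\bu)$ with columns $\E_0[h_j(\bu^T\tX)\tX]$ is invertible at $\bu_*$. By continuity, its inverse is bounded on a ball $U$ about $\bu_*$.

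For $h \in C^1(\R)$, let $\|h\|_* = \sup_te^{-t}(|h(t)| + |h'(t)|)$. When this is finite, define
\[ \Pi_{\bu}h = h - \sum_{j=1}^m\gamma_jh_j, \quad \text{where} \quad (\gamma_1,\ldots,\gamma_m)^T = \mathbf{H}(\bu)^{-1}\E_0[h(\bu^T\tX)\tX]. \]
Then $\E_0[(\Pi_{\bu}h)(\bu^T\tX)\tX] = \mathbf{0}$ and $\|\Pi_{\bu}h\|_* \le C_1\|h\|_*$ on $U$, for some constant $C_1$. Since $\E_0[\exp(\bu_*^T\tX)\tX] = \mathbf{0}$, we may shrink $U$ so that $\|\Pi_{\bu}\exp - \exp\|_* \le \delta/4$.

Let $\|h\|_* \le 1$ and set
\[ g_\pm = \Pi_{\bu}\exp \pm \frac{\delta}{4C_1}\Pi_{\bu}h. \]
Then $\|g_\pm - \exp\|_* \le \delta/2$. It follows that $e^t/2 \le g_\pm(t) \le 2e^t$ and $|g_\pm' - g_\pm| \le \delta e^t/2 \le \delta g_\pm$. Therefore $g_\pm(\bu^T\tX)$, divided by its mean, belongs to $\W_\delta(\bb)$. This gives $|\E_0[g_\pm(\bu^T\tX)\mu]| \le CS_\delta(\mu)$. Subtracting the two cases bounds $|\E_0[(\Pi_{\bu}h)(\bu^T\tX)\mu]|$ by $CS_\delta(\mu)$. By the definition of $\Pi_{\bu}$, we obtain for general $h$ that
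\begin{equation}\label{test}
\left|\E_0\left[h(\bu^T\tX)\{\mu - \bbeta(\bu)^T\tX\}\right]\right| \le C\|h\|_*S_\delta(\mu),
\end{equation}
where $\mathbf{H}(\bu)^T\bbeta(\bu)$ is the vector with entries $\E_0[h_j(\bu^T\tX)\mu]$.

If $S_\delta(\mu) = 0$, then (\ref{test}) gives $\E_0[\mu - \bbeta(\bu)^T\tX|\bu^T\tX] = 0$, which implies (\ref{ridge}). If $\X$ is bounded, take $h(t)$ to be $t^k$ times a fixed smooth cutoff that equals one on the range of $\bu^T\tX$ for all $\bu \in U$. Then $\|h\|_* \le C^{k+1}$.
\end{proof}

The second lemma will show that $\bbeta(\bu)$ cannot depend on $\bu$. Suppose $P_0$ is strongly twisted, and fix an $m \times m$ minor $\Delta_0$ of the vectors $\M_k$ that is not identically zero. For each of its finitely many irreducible factors over $\C$, choose a zero $\bxi_j$ of that factor with $\dim V(\bxi_j) \ge m-1$. Let $\mathcal{E}_2$ be the union of the sets $V(\bxi_j) \cap \mathcal{C}$ for which $\dim V(\bxi_j) = m-1$. Each lies in a proper subspace of $\R^m$, so $\mathcal{E}_2$ is null and relatively closed.

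\begin{lemma}\label{rigid}
Let $P_0$ be strongly twisted and $\bb \notin \mathcal{E}_2$. Let $\Delta \ne 0$ be a real form, and let $\G$ be a vector of $m$ real forms of the same degree. If $\Delta$ divides $\G^T\tM_k$ for all $k \ge 0$, then $\G = \Delta\ba$ for some $\ba \in \R^m$.
\end{lemma}

\begin{proof}
Cancel common factors over $\C$ to write $\G/\Delta = \G'/\Delta'$, where no irreducible factor of $\Delta'$ divides every entry of $\G'$. Suppose $\Delta'$ has an irreducible factor $q$. Then $q$ is a form, and it divides $\G'^T\tM_k$ for all $k$.

There is a zero $\bxi$ of $q$ with $V(\bxi) + \C\bb = \C^m$. If $q$ divides $\Delta_0$, take the corresponding $\bxi_j$. Otherwise the Nullstellensatz gives a zero of $q$ at which $\Delta_0 \ne 0$. By (\ref{span}), some matrix $\mathbf{B} = [\tM_{l_1},\ldots,\tM_{l_m}]$ is invertible at $\bxi$, so $q$ does not divide $\det\mathbf{B}$.

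On the other hand, $q$ divides every entry of $\G'^T\mathbf{B}\operatorname{adj}(\mathbf{B}) = (\det\mathbf{B})\G'^T$. Since $q$ is prime, it divides every entry of $\G'$, which is a contradiction. Thus $\G/\Delta$ is a polynomial vector. It is homogeneous of degree zero, so it is constant.
\end{proof}

\begin{proof}[Proof of parts 1 and 2]
Let $\mathcal{E} = \mathcal{E}_1 \cup \mathcal{E}_2$ if $P_0$ is strongly twisted, and $\mathcal{E} = \mathcal{E}_1$ if it is only twisted. Subtract a constant from $\mu$ so that $\E_0[w_*\mu] = 0$, and write $s = S_\delta(\mu)$. For later use, we treat both cases of Lemma \ref{perturb} together.

By (\ref{span}), we may choose $k_1,\ldots,k_m$ so that $\mathbf{A}(\bu) = [\tM_{k_1}(\bu),\ldots,\tM_{k_m}(\bu)]$ is invertible at $\bu_*$. Define
\[ \Delta = \det\mathbf{A} \quad \text{and} \quad \G = \operatorname{adj}(\mathbf{A})^T(N_{k_1},\ldots,N_{k_m})^T. \]
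Both $\Delta$ and the entries of $\G$ are forms of degree $\kappa = k_1 + \cdots + k_m$. The form $\Delta$ does not depend on $\mu$, while $\G$ is linear in $\mu$. Shrink $U$ so that $|\Delta| \ge c$ on $U$. Applying (\ref{ridge}) with $k = k_1,\ldots,k_m$ gives $|\bbeta - \G/\Delta| \le Cs$ on $U$. Substituting this back into (\ref{ridge}) and using $|\tM_k| \le C^{k+1}$ in the bounded case, we find
\begin{equation}\label{poly}
\sup_U\left|\Delta N_k - \G^T\tM_k\right| \le C^{k+1}s \enskip \text{for all} \enskip k \ge 0.
\end{equation}

If $s = 0$ and $\G = \mathbf{0}$, then every $N_k$ vanishes on $U$ and hence identically. Thus $\mu$ is orthogonal to all polynomials, and $\mu = 0$. The linear map $\mu \mapsto \G$ is therefore injective on $\{\mu \in \A_\delta(\bb) : \E_0[w_*\mu] = 0\}$. It takes values in the finite-dimensional space $\mathcal{G}$ of $m$-vectors of real forms of degree $\kappa$. This proves part 2.

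Now let $P_0$ be strongly twisted. Let $\Lambda_k$ be the linear map that sends $\G \in \mathcal{G}$ to the class of $\G^T\tM_k$ among the forms of degree $\kappa + k$, modulo multiples of $\Delta$. By Lemma \ref{rigid},
\[ \bigcap_{k \ge 0}\ker\Lambda_k = \{\Delta\ba : \ba \in \R^m\}. \]
Since $\mathcal{G}$ is finite-dimensional, the intersection over $k \le k_0$ is already this space for some $k_0$. The supremum over $U$ is a norm on forms of a given degree, so (\ref{poly}) gives $\|\Lambda_k\G\| \le Cs$ for $k \le k_0$. A linear map between finite-dimensional spaces is bounded below modulo its kernel. Hence there is an $\ba$ with $\sup_U|\G - \Delta\ba| \le Cs$. Inserting this into (\ref{poly}) and dividing by $\Delta$,
\[ \sup_{\bu \in U}\left|\E_0\left[(\bu^T\tX)^k(\mu - \ba^T\tX)\right]\right| \le C^{k+1}s. \]
By (F3), the coefficients of this form in $\bu$ satisfy a bound of the same type. Multinomial coefficients are at least one, so
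\begin{equation}\label{allmoments}
\left|\E_0\left[\tilde{X}_1^{j_1}\cdots\tilde{X}_m^{j_m}(\mu - \ba^T\tX)\right]\right| \le C^{j_1 + \cdots + j_m + 1}s \enskip \text{for all} \enskip j_1,\ldots,j_m \ge 0.
\end{equation}
When $s = 0$, density of the polynomials gives $\mu = \ba^T\tX$. Conversely, linear functions have zero spread by (\ref{popbal}). This proves part 1.
\end{proof}

\begin{proof}[Proof of part 3]
Let $\ell < m$ be the largest dimension of $V(\bu)$ over real $\bu$. Choose $\bu_1$ and $k_1,\ldots,k_\ell$ so that $\M_{k_1}(\bu_1),\ldots,\M_{k_\ell}(\bu_1)$ are linearly independent, and let $\mathcal{E} = V(\bu_1) \cap \mathcal{C}$. For $\bb \notin \mathcal{E}$, some minor $q(\bu)$ of order $\ell+1$ of the matrix $[\M_{k_1}(\bu),\ldots,\M_{k_\ell}(\bu),\bb]$ is nonzero at $\bu_1$. Thus $q$ is a nonzero form.

Let $w = g(\bu^T\x)$ belong to $\W(\bb)$. If a real vector $\ba$ is orthogonal to $V(\bu)$, then $\E_0[\ba^T\X|\bu^T\X] = 0$, and so $\ba^T\bb = \E_0[w\,\ba^T\X] = 0$. Hence $\bb \in V(\bu)$. All $\ell+1$ columns then lie in a space of dimension at most $\ell$, so $q(\bu) = 0$.

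Let $\eta$ be any smooth function with compact support in the ball where the density $\varphi$ is bounded below. Set $\mu = [q(\nabla)\eta]/\varphi$ on the ball and $\mu = 0$ elsewhere. The Fourier transform of $q(\nabla)\eta$ vanishes on the line $\R\bu$. Therefore the image of the signed measure $\mu\,dP_0$ under $\x \mapsto \bu^T\x$ is zero, and $\E_0[w\mu] = 0$. This holds for every $w \in \W(\bb)$, so $\mu \in \A(\bb)$. Taking Fourier transforms also shows that $q(\nabla)$ is injective on compactly supported functions. Thus $\A(\bb)$ is infinite-dimensional.
\end{proof}

\subsection{Proof of Theorem 2}

\begin{proof}
For parts 1 and 2 we verify the following property.
\begin{quote}
(P) For each nonempty $I \subseteq \{1,\ldots,m\}$ there is a nonempty open set $O_I \subseteq \C^I$ such that the coordinate projection of $V(\bxi)$ is all of $\C^I$ whenever $\bxi_I \in O_I$.
\end{quote}
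This implies that $P_0$ is strongly twisted. Taking $I = \{1,\ldots,m\}$ shows that it is twisted. A nonconstant form $q$ involves some variable, say $\xi_m$. Choose a point of $O_{\{1,\ldots,m-1\}}$ at which the leading coefficient of $q$ in $\xi_m$ is nonzero, and solve $q = 0$ for $\xi_m$. At the resulting zero, $\dim V(\bxi) \ge m-1$.

We also note that, by a power series expansion, $V(\bxi)$ contains $\E_0[\X\exp(t\bxi^T\X)]$ for all $t \in \C$, and is spanned by these vectors for $t$ near zero.

\textit{Part 1.} Let $O_I$ consist of the points whose coordinates are nonzero and have distinct arguments modulo $\pi$. Let $\bxi_I \in O_I$ and $J = \{j : \xi_j \ne 0\}$, so that $I \subseteq J$. Take an angle $\vartheta$ such that $\bzeta = e^{i\vartheta}\bxi$ has $\operatorname{Re}\zeta_j \ne 0$ for all $j \in J$. Let $v_j$ be the largest point of the support of $\nu_j$ if $\operatorname{Re}\zeta_j > 0$, and the smallest otherwise. As $t \to \infty$, the complex measures
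\[ \frac{e^{t\zeta_jx}\,d\nu_j(x)}{\int e^{t\zeta_jy}\,d\nu_j(y)}, \qquad j \in J, \]
have total mass one and bounded total variation. The total variation tends to $|\zeta_j|/|\operatorname{Re}\zeta_j|$ for Lebesgue measure and to one for counting measure. Outside any neighborhood of $v_j$ it tends to zero. These measures therefore converge weakly to the point mass at $v_j$.

Let $\varphi$ be the density of $P_0$. Since it is continuous,
\[ \frac{\E_0[\X\exp(t\bzeta^T\X)]}{\prod_{j \in J}\int e^{t\zeta_jy}\,d\nu_j(y)} \longrightarrow \int\x\,\varphi(\x)\prod_{j \notin J}d\nu_j(x_j), \]
where $x_j = v_j$ for $j \in J$ in the integrand. The limit belongs to $V(\bxi)$. As $\varphi$ is positive, a multiple of the limit has $I$-coordinates equal to the vertex $(v_j)_{j \in I}$.

Now let $\vartheta$ increase by $\pi$. Each $\operatorname{Re}\zeta_j$ with $j \in I$ changes sign once, and these changes occur at distinct angles. The vertices just before and just after the change for $j$ differ in coordinate $j$ alone. The projection of $V(\bxi)$ thus contains every coordinate vector of $\C^I$, which proves (P).

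\textit{Part 2.} Let $K_j$ be the cumulant generating function of $X_j$, and let $\kappa_{j,l}$ be its $l$th cumulant. For small $t$, independence shows that $\E_0[\X\exp(t\bxi^T\X)]$ is a nonzero multiple of the vector with entries $K_j'(t\xi_j)$. Hence $V(\bxi)$ is spanned by
\[ \left(\kappa_{1,k+1}\xi_1^k,\ldots,\kappa_{m,k+1}\xi_m^k\right)^T, \qquad k \ge 1. \]
If two coordinates are Gaussian, only the vector with $k = 1$ can be nonzero in those positions. Then $V(\bxi) \ne \C^m$ for every $\bxi$.

Suppose at most one is Gaussian. A characteristic function that is the exponential of a polynomial must be Gaussian or degenerate \citep{marcinkiewicz}. Each non-Gaussian coordinate therefore has infinitely many nonzero cumulants. We can thus choose distinct $k_1,\ldots,k_m \ge 1$ with $\kappa_{j,k_j+1} \ne 0$, taking $k_j = 1$ for the Gaussian coordinate. In the determinant of $[\kappa_{j,k_l+1}\xi_j^{k_l}]_{j,l \in I}$, distinct permutations give distinct monomials, and the identity has a nonzero coefficient. The set where this determinant is nonzero serves as $O_I$.

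\textit{Part 3.} Consider two conditions on the matrix $[\M_1,\ldots,\M_m]$: its determinant is not the zero polynomial, and its minors of order $m-1$ have no common nonconstant factor. By the Nullstellensatz, they imply that the distribution is strongly twisted.

Both conditions involve only central moments of order at most $m+1$, and each fails on an algebraic set of such moments. This is clear for the first. For the second, the tuples of forms with a common factor of a given degree make up the cone over the image of a product of projective spaces under multiplication, and that image is Zariski closed.

Both conditions hold for the uniform distribution on affinely independent points $\x_0,\ldots,\x_m$. After centering, the only linear relation among these points is that they sum to zero. Polynomials of degree at most $m$ interpolate arbitrary values at the distinct numbers among $\bxi^T\x_0,\ldots,\bxi^T\x_m$. The rank of the matrix at $\bxi$ is therefore the number of these distinct values, minus one. It equals $m$ for generic $\bxi$. It is below $m-1$ only on finitely many subspaces of codimension at least two, and their union contains no hypersurface.

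Given $P_0$, choose such points in its support. Let $h\,dP_0$ be the equal mixture of $P_0$ conditioned on small balls about these points. If the balls are small enough, both conditions hold for $h\,dP_0$ by continuity. The central moments of $(1-t+th)\,dP_0$ are polynomials in $t$ and avoid the algebraic set at $t = 1$. They thus avoid it for all but finitely many $t$.
\end{proof}

\subsection{Proof of Corollary 1}

\begin{proof}
The orthogonal complement of $\{w - w_* : w \in \W_\delta(\bb)\}$ is $\A_\delta(\bb)$, which is the space of linear functions by Theorem \ref{converse}. Taking complements again gives part 1. In part 2, the density ratios compatible with the available information are exactly the members of $\W_\delta(\bb)$. Hence $\theta$ is identified exactly when $S_\delta(\mu) = 0$. In part 3, the statistic equals $S_\delta(\mu) + O_p(n^{-1/2})$ by Lemma \ref{limit}.
\end{proof}

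\subsection{Proof of Theorem 3}

The middle inequality holds because $S_\delta \le S$.

\begin{proof}[Proof of the upper bound]
Let $\|\mu\|_\alpha \le 1$ and $S_\delta(\mu) \le s \le 1$. Define the residual $\bar{\mu} = \mu - \E_0[w_*\mu] - \ba^T\tX$, with $\ba$ as in (\ref{allmoments}). The moments of order one in (\ref{allmoments}) show that $|\ba| \le C$, since $\E_0\tX\tX^T$ is nonsingular.

By (F4), there is a polynomial $T$ of degree at most $k$ with $|\bar{\mu} - T| \le Ck^{-\alpha}$ on a cube containing the support of $P_0$. In particular, $|T| \le C$ on the cube. By (F3) and (\ref{allmoments}), $|\E_0[\bar{\mu}T]| \le C_2^{k}s$ for some constant $C_2 > 1$ and all $k \ge 1$. Writing $\|\cdot\|$ for the norm of $L^2(P_0)$,
\[ \|\bar{\mu}\|^2 = \E_0[\bar{\mu}T] + \E_0[\bar{\mu}(\bar{\mu} - T)] \le C_2^ks + Ck^{-\alpha}\|\bar{\mu}\|. \]
Choose $k = \lfloor\log(1/s)/(2\log C_2)\rfloor$. For small $s$, this gives
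\[ \|\bar{\mu}\| \le s^{1/4} + Ck^{-\alpha} \le C[\log(1/s)]^{-\alpha}. \]
For $r \in \mathcal{O}$, the difference $w_* - r$ is orthogonal to the linear functions and bounded in absolute value by $w_*$. Therefore $|\E_0[(w_* - r)\mu]| \le \|w_*\|\,\|\bar{\mu}\|$.
\end{proof}

For the lower bound, let Assumption \ref{density} hold and $\bb \in \mathcal{C}\setminus\{\mathbf{0}\}$. Let $\Gamma(t)$ be the closed cube of half-side $t$ centered at the center $\x_0$ of the ball in that assumption. Fix $a > 0$ so that $\Gamma(3a\sqrt{m})$ lies in the ball. We first show that all balancing directions lie in a proper cone about $\bb$. The statement allows a nearby distribution so that it also applies to samples.

\begin{lemma}\label{cone}
There are $\varepsilon,\gamma,B > 0$ with the following property. Let $Q$ be a distribution on the support of $P_0$ with $|Q(H) - P_0(H)| \le \varepsilon$ for all half-spaces $H$. Let $w = g(\bu^T\x)$, with $|\bu| = 1$ and $g \ge 0$ nondecreasing, satisfy $\int w\,dQ = 1$ and $|\int w\x\,dQ - \bb| \le \varepsilon$. Then $\bu^T\bb \ge \gamma|\bb|$, and $w \le B$ on $\Gamma(a)$.
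\end{lemma}

\begin{proof}
Let $t_1$ be the maximum of $\bu^T\x$ on $\Gamma(a)$. The half-space $\{\bu^T\x \ge t_1\}$ contains the ball of radius $a\sqrt{m}$ about $\x_0 + 2a\sqrt{m}\,\bu$. Its $P_0$-probability is therefore at least some $c_1 > 0$ that does not depend on $\bu$. If $\varepsilon \le c_1/2$, then $1 \ge g(t_1)c_1/2$, and we may take $B = 2/c_1$.

Let $|\x| \le L$ on the support, and set $\bb' = \int(w-1)\x\,dQ$. The mean of $Q$ has norm at most $2L\varepsilon$, so $|\bb' - \bb| \le (1+2L)\varepsilon$. For small $\varepsilon$,
\[ \int(1-w)_+\,dQ = \frac{1}{2}\int|w-1|\,dQ \ge \frac{|\bb'|}{2L} \ge \frac{|\bb|}{4L} \equiv c_2. \]
By monotonicity there is a $t_0$ with $(w-1)(\bu^T\x - t_0) \ge 0$ everywhere. Since $\varphi$ is bounded and has bounded support, there is a $c_3 > 0$ such that every slab of half-width $c_3$ has $P_0$-probability at most $c_2/4$. Its $Q$-probability is at most $c_2/2$ when $\varepsilon \le c_2/8$. Using $(1-w)_+ \le 1$,
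\[ \bu^T\bb' = \int(w-1)(\bu^T\x - t_0)\,dQ \ge \int(1-w)_+|\bu^T\x - t_0|\,dQ \ge \frac{c_2c_3}{2}. \]
Hence $\bu^T\bb \ge c_2c_3/4$ for small $\varepsilon$.
\end{proof}

Next we construct a wave that oscillates in a direction outside this cone.

\begin{lemma}\label{wave}
For every large integer $k$ there are $r^{(k)} \in \mathcal{O}$ and a function $\mu^{(k)}$ supported in $\Gamma(a)$ such that:
\begin{enumerate}
\item $\|\mu^{(k)}\|_\alpha \le 1$ and $|\mu^{(k)}| \le Ck^{-\alpha}$;
\item $|\E_0[w\mu^{(k)}]| \le Cke^{-k}$ for every $w$ as in Lemma \ref{cone};
\item $\E_0[(r^{(k)} - w_*)\mu^{(k)}] \ge ck^{-\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a standard cutoff \citep[Section 1.3]{hormander}. Let $\chi$ be the indicator of $\Gamma(a/2)$ convolved $k$ times with the uniform density on $[-a/(4k),a/(4k)]^m$. Then $0 \le \chi \le 1$, $\chi = 1$ on $\Gamma(a/4)$, and $\chi$ is supported in $\Gamma(3a/4)$. Its derivatives of order $j \le k$ are bounded by $(4k/a)^j$, and its Fourier transform satisfies
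\begin{equation}\label{fourier}
|\hat{\chi}(\bzeta)| \le a^m\left(\frac{4k\sqrt{m}}{a|\bzeta|}\right)^k.
\end{equation}
Choose a unit vector $\bv$ orthogonal to $\bb$, and define
\[ \tau = \frac{4ek\sqrt{m}}{a\gamma}, \qquad \psi(\x) = \chi(\x)\cos(\tau\bv^T\x), \qquad \mu^{(k)} = \frac{c_4k^{-\alpha}\psi}{\varphi}, \]
with $\mu^{(k)} = 0$ outside $\Gamma(a)$. The derivative bounds give $\|\psi\|_\alpha \le Ck^\alpha$, and $1/\varphi$ is H\"older smooth on $\Gamma(a)$. Part 1 follows for a small constant $c_4$.

Let $w = g(\bu^T\x)$ be as in Lemma \ref{cone}. Then $(\bu^T\bv)^2 \le 1 - \gamma^2$, so for real $t$,
\[ |t\bu \pm \tau\bv|^2 \ge (t \pm \tau\bu^T\bv)^2 + \gamma^2\tau^2. \]
By (\ref{fourier}) and the choice of $\tau$, for $k \ge 2$,
\[ \int|\hat{\psi}(t\bu)|\,dt \le a^me^{-k}\int\left(1 + \frac{t^2}{\gamma^2\tau^2}\right)^{-k/2}dt \le Cke^{-k}. \]
By Fourier inversion, the image of $\psi(\x)\,d\x$ under $\x \mapsto \bu^T\x$ has a density bounded by $Cke^{-k}$. It is supported on an interval of length at most $2a\sqrt{m}$ on which $0 \le g \le B$. This proves part 2.

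For part 3, consider the points $\x \in \Gamma(a/8)$ with $\cos(\tau\bv^T\x) \ge 1/2$. For large $k$ they have Lebesgue measure at least $c$, and $\x \pm \pi\bv/\tau \in \Gamma(a/4)$. The cosine changes sign under these shifts and $\varphi$ is bounded, so
\[ 2\mu^{(k)}(\x) - \mu^{(k)}(\x + \pi\bv/\tau) - \mu^{(k)}(\x - \pi\bv/\tau) \ge ck^{-\alpha}. \]
The left side is unchanged when a linear function is subtracted from $\mu^{(k)}$. Integrating over these points shows that $\mu^{(k)}$ is at distance at least $ck^{-\alpha}$ from the linear functions in $L^1(P_0)$. By the Hahn--Banach theorem, there is a function $h$ with $|h| \le 1$ that is orthogonal to the linear functions and has $\E_0[h\mu^{(k)}] \ge ck^{-\alpha}$. Set $r^{(k)} = w_* + c_5h$, where $c_5 > 0$ is half the minimum of $w_*$ on the support of $P_0$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Since $\bb \ne \mathbf{0}$, every $w \in \W(\bb)$ can be written with $|\bu| = 1$, and Lemma \ref{cone} applies with $Q = P_0$. Lemma \ref{wave} then gives $S(\mu^{(k)}) \le Cke^{-k}$. For $k = \lceil 2\log(1/s)\rceil$ and small $s$, this is at most $s$. Hence $\omega(s) \ge ck^{-\alpha}$.
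\end{proof}

\subsection{Proof of Theorem 4}

\begin{proof}
Let $k = \lceil\log n\rceil$, $\mu_n = \mu^{(k)}$, and $r_n = r^{(k)}$. Parts 2 and 3 of Lemma \ref{wave} give
\[ \E_0[r_n\mu_n] \ge ck^{-\alpha} - Cke^{-k} \ge c(\log n)^{-\alpha} \]
for large $n$.

The treated covariates are bounded and have mean $\bb$ for every $n$, so $\hat{\bb} \to_p \bb$. Together with (F1), this shows that with probability tending to one, Lemma \ref{cone} applies to the empirical distribution of the controls and to all members of $\hat{\W}$ at once. On this event, each corresponding function $w$ satisfies $w = \int_0^B1\{w > t\}\,dt$ on $\Gamma(a)$. Each set $\{w > t\}$ is a half-space, the empty set, or the whole space. Therefore
\[ \left|\hat{\E}_0[w\mu_n]\right| \le \left|\E_0[w\mu_n]\right| + B\sup_H\left|(\hat{\E}_0 - \E_0)[\mu_n1_H]\right|. \]
The first term is at most $C(\log n)/n$ by Lemma \ref{wave}. The second does not depend on $w$ and is $O_p(k^{-\alpha}n^{-1/2})$ by (F1).
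\end{proof}

\subsection{Proof of Proposition 1}

\begin{proof}
As in the preceding proof, $|\E_0[w\mu]| \le B\sup_H|\E_0[\mu1_H]|$ whenever $w \le B$. Write $\mu = F/\|F\|$, where $F$ is a standard Gaussian element of the subspace. The process $H \mapsto \E_0[F1_H]$ is Gaussian, and its increments have standard deviation at most $\|1_H - 1_{H'}\|$. Dudley's entropy bound \citep[Corollary 2.2.8]{vdv} and the covering numbers in (F1) bound its expected absolute supremum by a universal multiple of $\sqrt{m}$. Since $\|F\|$ is independent of $\mu$,
\[ \E\sup_H\left|\E_0[F1_H]\right| = \E\|F\| \cdot \E_\mu\sup_H\left|\E_0[\mu1_H]\right|. \]
The result follows from $\E\|F\| \ge \sqrt{d/3}$.
\end{proof}

\end{document}
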